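\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rot}{\mathrm{rot}}

\begin{document}

\title{Exact Lagrangian caps from the Hopf flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem that sufficiently stabilized Legendrian
knots of rotation number zero in $(S^3,\xi_{std})$ have exact Lagrangian caps.
We start from an explicit Lagrangian annulus bounded by a Hopf link, and obtain
exactness by turning one component of the stabilized link along the Hopf flow.
\end{abstract}
\maketitle

\section*{Introduction}

A Legendrian knot $K\subset(S^3,\xi_{std})$ may bound an oriented Lagrangian
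surface inside the unit ball of $\C^2$, called a \textit{filling}, or outside
it, called a \textit{cap}. Either one forces $\rot(K)=0$. Fillings are rigid,
and no stabilized knot has one \cite{Cha1}. Lin \cite{Lin} discovered that caps
behave in the opposite way.

\begin{theorem}[Lin]\label{main}
For every Legendrian knot $K$ in $(S^3,\xi_{std})$ there is a number $n(K)$ with
the following property. Every knot of rotation number zero obtained from $K$ by
more than $n(K)$ stabilizations has an embedded, orientable, exact Lagrangian
cap.
\end{theorem}

Lin first reduces the theorem to one particular unknot, using the
Eliashberg--Fraser classification. To cap that unknot he develops, following
Sauvaget \cite{Sau}, a calculus of moves on diagrams of non-Legendrian slices
decorated with areas. He realizes each move by a Lagrangian, proves an exactness
criterion, and exhibits a long sequence of moves that closes up the surface (see
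also the survey \cite{BLL}). We know of no other proof in the literature. The
purpose of this note is to replace that calculus by one formula and one
integration by parts. The classification of unknots is not needed either.

We use the Liouville form $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ on $\C^2$, so
that $\xi_{std}=\ker\lambda|_{S^3}$. Links are oriented. Fronts are drawn in the
$xz$-plane, after identifying the complement of a point in $S^3$ with
$(\R^3,\ker(dz-y\,dx))$. A \textit{cobordism} from a Legendrian link $\Lambda_-$
to a Legendrian link $\Lambda_+$ is a compact, oriented, properly embedded
Lagrangian surface $L$ in a shell $\{1\le|z|\le R\}\subset\C^2$, with boundary
$R\Lambda_+-\Lambda_-$, which is tangent to the radial direction near its
boundary. It is \textit{exact} if $\lambda|_L=df$ for a function $f$ that is
constant on $\Lambda_-$ and constant on $R\Lambda_+$. We write
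$\Lambda_-\prec\Lambda_+$ when an exact cobordism exists. This relation is
transitive: dilate the second cobordism, which multiplies its primitive by a
constant, and stack it on the first.

A \textit{cap} of $\Lambda$ is a cobordism from $\Lambda$ to the empty link. We
call a cap $L$ \textit{weakly exact} if $\lambda|_L=df$ for some $f$. Such an $f$
is constant on each component of $\Lambda$, but the constants may differ. On an
exact cap they can all be taken to be zero, which is the definition used in
\cite{Lin}.

Recall that a stabilization adds a zigzag to the front and changes the rotation
number of one component by $\pm1$. Up to Legendrian isotopy, the result of
several stabilizations depends only on how many of each sign are made on each
component. We quote three further standard facts.
\begin{itemize}
\item[(A)] A Legendrian isotopy gives an exact cobordism that is a union of
annuli, one for each component. If $\Lambda_-$ is obtained from $\Lambda_+$ by a
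\textit{pinch}, which replaces two adjacent, oppositely oriented horizontal
strands of the front by two cusps facing each other, then there is an exact
cobordism from $\Lambda_-$ to $\Lambda_+$ that is topologically a single saddle
\cite{EHK,BST}.
\item[(B)] A smooth link can be made Legendrian by a $C^0$-small smooth isotopy,
fixed on given closed arcs near which the link is already Legendrian
\cite[Section 3.3]{Gei}.
\item[(C)] Two smoothly isotopic Legendrian links become Legendrian isotopic
after suitable stabilizations. This is due to Fuchs and Tabachnikov \cite{FT};
for links see also \cite[Propositions 1--3]{NT}.
\end{itemize}
Fact (A) is also an input to Lin's proof, while (B) and (C) are elementary
statements about fronts.

The strategy is as follows. Band surgery reduces the theorem to finding an exact
cap for a single link whose components have rotation number zero. A certain
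Legendrian Hopf link bounds a weakly exact annulus, and the only defect of this
annulus is one real number, the difference between the two boundary values of
$f$. After stabilization, the two components can be placed in disjoint solid tori
invariant under the Hopf flow $z\mapsto e^{it}z$. One component can then turn
through any angle without meeting the other, and this changes the difference by
any amount we wish.

\begin{remark}
Most of the ingredients have appeared before. The annulus is the Whitney sphere
with its double point removed. Chantraine \cite{Cha2} viewed it as a cap of the
Hopf link, to show that weak exactness is not preserved by gluing.
Lemma~\ref{double} is Lemma~1 of \cite{Lin}, and is reproved here.
Proposition~\ref{reduction} is a variant of Proposition~1 of \cite{Lin} and of
results of Etnyre and Leverson \cite{EL}, who realize band moves by pinches after
stabilization. Proposition~\ref{criterion} adapts Lin's device of correcting
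periods by translating a split component in the Reeb direction of $\R^3$
\cite[Proposition 3]{Lin}. It was also suggested by the positive loops of
stabilized Legendrians of Colin, Ferrand and Pushkar \cite{CFP}. Dimitroglou
Rizell \cite{DR} corrects the periods of surfaces like those of Lemma~\ref{sweep}
to build exact tori in symplectizations of overtwisted manifolds. What we add is
the observation that the Hopf flow allows such a correction for \textit{linked}
components, so that the Whitney annulus is the only cap one has to construct.
\end{remark}

Section~1 contains the reduction, Section~2 the formula and the exactness
criterion, and Section~3 the cap and the proof of Theorem~\ref{main}. Section~4
records what the argument leaves open.

\section{Reduction to a single link}

Call a Legendrian link \textit{balanced} if each of its components has rotation
number zero. Write $\Lambda^{(n)}$ for the result of $n$ positive and $n$
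negative stabilizations on every component of $\Lambda$. The goal of this section
is the following statement.

\begin{prop}\label{reduction}
If $K$ is a balanced knot and $\Lambda$ is a nonempty balanced link, then
$K^{(n)}\prec\Lambda$ for all sufficiently large $n$.
\end{prop}

We first treat links of the same smooth type. Call a cobordism
\textit{componentwise} if each of its connected components has exactly one
boundary circle at each end. This property is preserved by stacking, and will be
needed in Section~3.

\begin{lemma}\label{double}
Suppose $\Lambda'$ is obtained from $\Lambda$ by one positive and one negative
stabilization of the same component. Then there is a componentwise exact
cobordism from $\Lambda'$ to $\Lambda$.
\end{lemma}

\begin{proof}
Work near a right cusp of that component of $\Lambda$, as in Figure~\ref{fig}.
Pinching its two branches cuts off a small eye-shaped front. The upper arc of the
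eye is oriented like the upper branch, hence oppositely to the lower branch.
Slide the eye beneath the lower branch and pinch its upper arc with that branch.
The branch acquires two zigzags, one descending and one ascending, so the result
is $\Lambda'$. By (A) we obtain an exact cobordism. It is componentwise because
the eye rejoins the component from which it was cut.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick,out=0,in=180]
\begin{scope}
\draw (0,1.1)--(2.4,1.1) to (3,.85);
\draw (0,.6)--(2.4,.6) to (3,.85);
\draw[dotted] (1.8,.6)--(1.8,1.1);
\node at (3.5,.85) {$\leadsto$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw (0,1.1)--(1.1,1.1) to (1.7,.85);
\draw (0,.6)--(1.1,.6) to (1.7,.85);
\draw (1.9,.85) to (2.45,1.1) to (3,.85);
\draw (1.9,.85) to (2.45,.6) to (3,.85);
\node at (3.5,.85) {$\leadsto$};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (0,1.1)--(2,1.1) to (2.6,.85);
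\draw (0,.6)--(2,.6) to (2.6,.85);
\draw (.1,-.1) to (1,.2) to (1.9,-.1);
\draw (.1,-.1) to (1,-.4) to (1.9,-.1);
\draw[dotted] (1,.2)--(1,.6);
\node at (3.1,.85) {$\leadsto$};
\end{scope}
\begin{scope}[xshift=11.6cm]
\draw (0,1.1)--(2,1.1) to (2.6,.85);
\draw (0,.6)--(.3,.6) to (.85,.35);
\draw (.1,-.1) to (.85,.35);
\draw (.1,-.1) to (1,-.4) to (1.9,-.1);
\draw (1.15,.35) to (1.9,-.1);
\draw (1.15,.35) to (1.7,.6)--(2,.6) to (2.6,.85);
\end{scope}
\end{tikzpicture}
\caption{From $\Lambda$ to $\Lambda'$: a pinch, an isotopy and a second pinch.}
\label{fig}
\end{figure}

\begin{lemma}\label{stable}
Let $\Lambda$ and $\Lambda'$ be smoothly isotopic balanced links. For all
sufficiently large $n$ there is a componentwise exact cobordism from
$(\Lambda')^{(n)}$ to $\Lambda$.
\end{lemma}

\begin{proof}
By (C) the two links have a common stabilization, and for large $n$ the link
$(\Lambda')^{(n)}$ is a further stabilization of it. So $(\Lambda')^{(n)}$ is
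Legendrian isotopic to a stabilization of $\Lambda$. Since both links are
balanced, each component of $\Lambda$ receives equally many stabilizations of
each sign. Now apply (A) and, repeatedly, Lemma~\ref{double}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
\textit{Step 1. Smooth bands.} Choose connected Seifert surfaces for $\Lambda$
and $K$, and present each as a disk with thin bands attached. Move the second
surface by a smooth isotopy so that the two oriented disks coincide and, by
general position, all the bands are disjoint. Deleting the bands of the first
surface and adding those of the second changes the boundary from $\Lambda$ to
$K$. Thus, up to smooth isotopy, $K$ is obtained from $\Lambda$ by oriented
surgery along finitely many disjoint bands.

\smallskip
\textit{Step 2. Making the bands into pinches.} Shrink and straighten the bands
by a smooth ambient isotopy, carrying the link along. We can arrange that there
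are disjoint squares in the $xz$-plane, one for each band, over which the link
consists of just two horizontal segments in $\{y=0\}$, the band being a flat
rectangle between them. The two segments are Legendrian, and they are oppositely
oriented because the surgery is oriented. Use (B) to make the rest of the link
Legendrian, shrinking the squares slightly so that nothing changes over them.

Add zigzags outside the squares, first to make the link balanced and then as many
of each sign as Lemma~\ref{stable} requires. We obtain a balanced link
$\Lambda'\prec\Lambda$ which can be pinched in every square. Smoothly these
pinches are the band surgeries, so they produce a Legendrian knot $K'$ smoothly
isotopic to $K$, and $K'\prec\Lambda'$ by (A). Each pinch adds one ascending and
one descending cusp, so $\rot(K')=0$. A second application of Lemma~\ref{stable}
gives
\[
K^{(n)}\prec K'\prec\Lambda'\prec\Lambda
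\]
for all sufficiently large $n$.
\end{proof}

\section{Exactness from the Hopf flow}

The torus $\{|z_1|=|z_2|\}$ divides $S^3$ into two open solid tori
\[
V_1=\{|z_1|>|z_2|\},\qquad V_2=\{|z_1|<|z_2|\},
\]
both invariant under the Hopf flow. They give the following exactness criterion.

\begin{prop}\label{criterion}
Let $\Lambda_1\subset V_1$ and $\Lambda_2\subset V_2$ be Legendrian knots. If
$\Lambda_1\cup\Lambda_2$ has a weakly exact cap, then it has an exact cap.
\end{prop}

The proof uses a well-known formula, which will also provide the annulus in
Section~3.

\begin{lemma}\label{sweep}
Let $\gamma:S^1\to S^3$ be a Legendrian knot and let $c(s)=r(s)e^{i\varphi(s)}$
be an immersed arc in $\C\setminus\{0\}$. Then
$F(s,\vartheta)=c(s)\gamma(\vartheta)$ is a Lagrangian immersion, and
\[
F^*\lambda=\tfrac12\,r(s)^2\varphi'(s)\,ds.
\]
In particular $F^*\lambda$ has a primitive depending only on $s$.
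\end{lemma}

\begin{proof}
In terms of the Euclidean inner product, $\lambda_z(v)=\frac12\langle
iz,v\rangle$. The vector $\gamma'$ is orthogonal to $\gamma$ because
$|\gamma|=1$, and to $i\gamma$ because $\gamma$ is Legendrian. Hence
$\partial_\vartheta F=c\gamma'$ is orthogonal to the complex line $\C\gamma$,
which contains both $\partial_sF=c'\gamma$ and $iF$. So $F$ is an immersion and
$\lambda(\partial_\vartheta F)=0$. Finally
$\lambda(\partial_sF)=\frac12\langle ic,c'\rangle=\frac12r^2\varphi'$. The form
$F^*\lambda$ is therefore closed, so $F$ is Lagrangian.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Dilate the given cap by a factor of $2$ to obtain $L\subset\{|z|\ge2\}$. Write
$\lambda|_L=df$, and let $a_j$ be the value of $f$ on $2\Lambda_j$. For a smooth
function $\varphi:[1,2]\to\R$ vanishing near the endpoints, set
\[
C_1=\{re^{i\varphi(r)}p\mid r\in[1,2],\ p\in\Lambda_1\},\qquad
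C_2=\{rp\mid r\in[1,2],\ p\in\Lambda_2\}.
\]
These cylinders are Lagrangian by Lemma~\ref{sweep}. Each is embedded, since
$r=|z|$. They are disjoint for every choice of $\varphi$, since $|z_1|>|z_2|$ on
$C_1$ and $|z_1|<|z_2|$ on $C_2$. Both are radial near their ends, so
$C_1\cup C_2\cup L$ is a cap of $\Lambda_1\cup\Lambda_2$.

By Lemma~\ref{sweep}, $f$ extends over the cylinders as a primitive of $\lambda$.
Its value on $\Lambda_2$ is $a_2$, and its value on $\Lambda_1$ is
\[
a_1-\frac12\int_1^2r^2\varphi'(r)\,dr=a_1+\int_1^2r\varphi(r)\,dr.
\]
For a suitable multiple $\varphi$ of a bump function, the two values agree.
\end{proof}

\section{An exact Lagrangian cap for a Hopf link}

It remains to produce a link to which the criterion applies.

\begin{prop}\label{hopf}
Some balanced Legendrian Hopf link has an exact cap.
\end{prop}

\begin{proof}
\textit{Step 1. The annulus.} Let
$\gamma(\vartheta)=\frac1{\sqrt2}(e^{i\vartheta},e^{-i\vartheta})$. The vector
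field $X=(-\bar z_2,\bar z_1)$ trivializes the complex line bundle $\xi_{std}$,
and $\gamma'=-iX(\gamma)$. So $\gamma$ is Legendrian with rotation number zero,
and the same holds for $i\gamma$, its image under the Hopf flow. These curves are
disjoint $(1,-1)$-curves on the torus $\{|z_1|=|z_2|\}$, and so they form a
balanced Hopf link $H$.

Choose an embedded arc $c$ from $1$ to $i$ in the closed first quadrant of $\C$,
radial near its endpoints, with $|c|>1$ in its interior. The map
$(s,\vartheta)\mapsto c(s)\gamma(\vartheta)$ is injective, because
$z_1z_2=c(s)^2/2$ determines $s$, and then $z_1$ determines $\vartheta$. By
Lemma~\ref{sweep} its image $A$ is a weakly exact cap of $H$, where we orient the
annulus $A$ and give $H$ the corresponding orientation.

\smallskip
\textit{Step 2. Separating the components.} By a small smooth isotopy, push
$\gamma$ off the torus into $V_1$ and $i\gamma$ into $V_2$. Staying inside these
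open sets, make the two knots Legendrian by (B), add zigzags to make them
balanced, and add as many more of each sign as Lemma~\ref{stable} requires. This
gives a balanced Hopf link $\Lambda=\Lambda_1\cup\Lambda_2$ with
$\Lambda_j\subset V_j$, and a componentwise exact cobordism $W$ from $\Lambda$ to
$H$.

Stack a dilated copy of $A$ on $W$. Each of the two components of $W$ meets the
annulus in a single circle, along which both primitives of $\lambda$ are
constant. After we add a constant to the primitive on each component of $W$, the
primitives match. Thus $\Lambda$ has a weakly exact cap, and by
Proposition~\ref{criterion} it has an exact cap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Stabilize $K$ exactly $|\rot(K)|$ times to obtain a balanced knot $K_0$. Up to
Legendrian isotopy, the stabilizations of $K$ with rotation number zero are the
knots $K_0^{(n)}$ with $n\geq0$, and $K_0^{(n)}$ is the one obtained by
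$|\rot(K)|+2n$ stabilizations. Let $\Lambda$ be the link of
Proposition~\ref{hopf}. By Proposition~\ref{reduction} there is an $n_0$ such
that
\[
K_0^{(n)}\prec\Lambda\prec\emptyset\qquad\text{for all }n\ge n_0.
\]
So we can take $n(K)=|\rot(K)|+2n_0$.
\end{proof}

\section{Further problems}

Theorem~\ref{main} asserts no bound on $n(K)$, and we have not kept track of one.
Doing so would mean counting the zigzags introduced by (B) and (C). Lin's
explicit moves give a cap of genus two for the unknot with $\mathrm{tb}=-3$ and
$\rot=0$. He asks whether some knot has an exact cap of genus one, and whether a
knot with an exact cap can fail to be a stabilization \cite[Section 5]{Lin}. The
construction above answers neither question, since it uses stabilizations, and
the genus that comes with them, to separate the components of the Hopf link.

\begin{thebibliography}{EHK}

\bibitem[B+]{BLL}
S.~Blackwell, N.~Legout, C.~Leverson, M.~Limouzineau, Z.~Myer, Y.~Pan,
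S.~Pezzimenti, L.~S.~Su\'arez and L.~Traynor,
\emph{Constructions of Lagrangian cobordisms}, arXiv:2101.00031.

\bibitem[BST]{BST}
F.~Bourgeois, J.~Sabloff and L.~Traynor,
\emph{Lagrangian cobordisms via generating families: construction and geography},
Algebr. Geom. Topol. \textbf{15} (2015), 2439--2477.

\bibitem[Ch1]{Cha1}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots},
Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

\bibitem[Ch2]{Cha2}
B.~Chantraine, \emph{A note on exact Lagrangian cobordisms with disconnected
Legendrian ends}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1325--1331.

\bibitem[CFP]{CFP}
V.~Colin, E.~Ferrand and P.~Pushkar,
\emph{Positive isotopies of Legendrian submanifolds and applications},
Int. Math. Res. Not. (2017), 6231--6254.

\bibitem[DR]{DR}
G.~Dimitroglou Rizell, \emph{Exact Lagrangians in four-dimensional
symplectisations}, arXiv:2302.02749.

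\bibitem[EHK]{EHK}
T.~Ekholm, K.~Honda and T.~K\'alm\'an,
\emph{Legendrian knots and exact Lagrangian cobordisms},
J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

\bibitem[EL]{EL}
J.~Etnyre and C.~Leverson, \emph{Lagrangian realizations of ribbon cobordisms},
arXiv:2410.06305.

\bibitem[FT]{FT}
D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots
in the standard contact space}, Topology \textbf{36} (1997), 1025--1053.

\bibitem[Gei]{Gei}
H.~Geiges, \emph{An introduction to contact topology},
Cambridge University Press, 2008.

\bibitem[Lin]{Lin}
F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots},
J. Symplectic Geom. \textbf{14} (2016), 269--295.
Numbering follows the preprint arXiv:1309.5101 of September 2013.

\bibitem[NT]{NT}
L.~Ng and D.~Thurston, \emph{Grid diagrams, braids, and contact geometry},
Proceedings of the G\"okova Geometry-Topology Conference 2008, 120--136;
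arXiv:0812.3665.

\bibitem[Sau]{Sau}
D.~Sauvaget, \emph{Curiosit\'es lagrangiennes en dimension 4},
Ann. Inst. Fourier \textbf{54} (2004), 1997--2020.

\end{thebibliography}

\end{document}
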